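\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}_{\epsilon}}
\newcommand{\comb}{\mathrm{Comb}}
\newcommand{\probe}{\mathrm{Probe}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{How much better than the Chord algorithm can one do?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=m+\log(1/\eps)$, where $m$ is the bit complexity of the objectives and $\eps$ is the desired accuracy. Daskalakis, Diakonikolas and Yannakakis proved that the Chord algorithm approximates a convex Pareto curve with performance ratio $\Theta(M/\log M)$ and that every algorithm has ratio $\Omega(\log M)$, and they asked for the best possible ratio. We give a simple deterministic algorithm with the optimal ratio $O(\log M)$. In their average case model we achieve a constant ratio. For three objectives and an approximate oracle we show that the best ratio is $\Theta(M)$. For four or more objectives it is polynomial in $m/\eps$, even with an exact oracle.
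\end{abstract}

\section{Introduction}

Suppose that we must choose a route, and care about both its cost and its duration. Usually no route is best in both respects, and there are far too many undominated routes to list. A useful summary is an \emph{$\eps$-convex Pareto set} \cite{DY}: a set of solutions whose convex combinations match every solution, in every objective, up to a factor $1+\eps$. The standard way to produce solutions is to call a routine $\comb$ that minimizes a given weighted sum of the objectives. Each call is a full optimization, so we want to make few of them.

Every algorithm needs at least $\opt$ calls, where $\opt$ is the size of the smallest $\eps$-convex Pareto set of the instance. Its \emph{performance ratio} is the worst-case ratio of its number of calls to $\opt$. Daskalakis, Diakonikolas and Yannakakis \cite{DDY} introduced this measure for the problem and analyzed the Chord algorithm, which repeatedly optimizes in the direction normal to an edge of its current approximation. For two objectives with values in $[2^{-m},2^m]$, they proved that Chord has ratio
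\[
\Theta\Big(\frac{m+\log(1/\eps)}{\log m+\log\log(1/\eps)}\Big),
\]
and that every algorithm has ratio $\Omega(\log m+\log\log(1/\eps))$. On natural random instances they showed that the expected ratio of Chord is $\Theta(\log m+\log\log(1/\eps))$. They left open whether any algorithm beats Chord, in either setting, what the best ratio is, and what happens with more objectives.

In this paper we close the exponential gap for two objectives. We give a deterministic algorithm with ratio $O(\log m+\log\log(1/\eps))$, which works with an exact or an approximate $\comb$ routine. The weakness of Chord is that it can creep along a nearly straight piece of the curve, finding one almost useless point after another. Our algorithm responds to each uncovered weight with two binary searches for the \emph{order of magnitude} of the distance to the ends of the piece. This is enough to dispose of the whole piece.

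We then show that the best expected ratio in the average case model is a constant. Finally we ask whether the worst-case result extends to more objectives, and find that it does not. For three objectives and an approximate routine, the best ratio is $\Theta(m+\log(1/\eps))$. For four or more it is polynomial in $m/\eps$, even with an exact routine. For three objectives and an exact routine our upper bound still holds, but we have no matching lower bound.

\medskip
\noindent{\bf Related Work.}
Approximate Pareto sets of polynomial size exist for any fixed number of objectives \cite{PY}. Diakonikolas and Yannakakis \cite{DY} compute nearly smallest $\eps$-convex Pareto sets for two objectives, using $O(m/\eps)$ calls. Sandwich algorithms, which refine an inner and an outer approximation where the two are far apart, are studied in \cite{Ro,BF}. Later work gives polynomial time algorithms for more general parametric and multiobjective problems \cite{BHRTV,HRT,NRTW}. To our knowledge, none of it improves the performance ratio of \cite{DDY}.

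Several of our ingredients are borrowed. Testing the breakpoints of the current approximation goes back to Eisner and Severance \cite{ES}, and binary search on exponents is a familiar device in approximation schemes \cite{Ha}. Lemma~\ref{lem:flat} is a variant of Lemma~5.1 of \cite{DY}. For three or more objectives we use the weighted majority technique \cite{LW}, and we compare nearby weights in the manner of Macbeath regions and the Hilbert metric \cite{AM}. Hiding a good solution behind a slightly worse copy, as we do in one lower bound, is an idea of Vassilvitskii and Yannakakis \cite{VY} from the nonconvex setting.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:model} gives the model, the algorithm and the theorems. Sections~\ref{sec:worst} and~\ref{sec:avg} treat two objectives in the worst and the average case. Section~\ref{sec:high} treats more objectives, and Section~\ref{sec:concl} lists what remains open.

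\section{Model and Statement of Results}\label{sec:model}

\noindent{\bf Notation.}
The number $d$ of objectives is fixed, and implied constants may depend on it. Throughout, $m\ge1$, $0<\eps\le1/4$, logarithms are binary, and
\[
M=m+\log(1/\eps),\qquad\text{so that}\qquad \log M=\Theta(\log m+\log\log(1/\eps)).
\]
We write $e_i$ for the unit vectors, $\one$ for the all-ones vector and $|w|$ for the $\ell_1$ norm. Vectors are compared coordinatewise. A \emph{weight} is a nonzero vector of $\R^d_+$, and $\Sigma$ is the simplex of weights of norm $1$.

\subsection{Definitions and Background}

An instance is a nonempty compact set $\I\subseteq[2^{-m},2^m]^d$ of objective vectors, and all objectives are minimized. A vector $q$ \emph{$\eps$-covers} $p$ if $q\le(1+\eps)p$. A set $S\subseteq\I$ is an \emph{$\eps$-convex Pareto set} ($\eps$-CP) if each point of $\I$ is $\eps$-covered by a convex combination of $S$. Put
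\[
g(w)=\min_{p\in\I}w\cdot p,\qquad U_S(w)=\min_{p\in S}w\cdot p .
\]
These functions are concave and positively homogeneous. For weights $w,s$ we have
\begin{equation}\label{eq:lip}
2^{-m}|w|\le g(w)\le 2^m|w|,\qquad g(w+s)\le g(w)+2^m|s| .
\end{equation}

The routine $\comb$ has an \emph{accuracy} $\delta\ge0$. On input a weight $w$ it returns some $q\in\I$ with $w\cdot q\le(1+\delta)g(w)$. It is \emph{exact} if $\delta=0$. An algorithm knows $m,\eps,\delta$ and sees $\I$ only through $\comb$. It must output an $\eps$-CP made of returned points, whichever valid answers it receives. A randomized algorithm must always be correct, and is charged its expected number of calls.

Call a point $p$ \emph{$\theta$-good at $w$} if $w\cdot p\le(1+\theta)g(w)$. We use the following standard facts.

\begin{lemma}\label{lem:basic}
(i) A finite set $S\subseteq\I$ is an $\eps$-CP if and only if $U_S\le(1+\eps)g$ on $\Sigma$.
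(ii) The weights at which a given point is $\theta$-good form, together with $0$, a closed convex cone.
\end{lemma}
\begin{proof}
By separation, $(1+\eps)p$ lies in $\mathrm{conv}(S)+\R^d_+$ exactly when $U_S(w)\le(1+\eps)\,w\cdot p$ for all weights $w$. This gives (i). Part (ii) holds because $g$ is concave, continuous and homogeneous.
\end{proof}

\subsection{The Probe Algorithm}

Let $d=2$, so that $\Sigma$ is a segment. The \emph{corners} of a finite set $S$ are $e_1$, $e_2$ and the points of $\Sigma$ at which $U_S$ changes slope. The latter are the edge normals of the lower envelope of $S$. We set $U_\emptyset=\infty$ and
\[
\eta=\eps/16,\qquad N=\lceil 4m+\log(1/\eta)\rceil,\qquad t_j=2^j\eta\,4^{-m}\quad(0\le j\le N).
\]
Note that $t_N\ge4^m$. The algorithm is given in Table~\ref{tab:alg}.

\begin{table}[ht]
\centering
\begin{tabular}{|p{0.92\textwidth}|}
\hline
{\bf Probe Algorithm}\\
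$S=\emptyset$. {\bf While} $S$ has an unmarked corner $w$:\\
\qquad $q=\comb(w)$;\\
\qquad {\bf if} $U_S(w)>(1+14\eta)\,w\cdot q$, add $\probe(w,q,e_1)$ and $\probe(w,q,e_2)$ to $S$;\\
\qquad mark $w$.\\
{\bf Return} $S$.\\[4pt]
\hline
{\bf Routine} $\probe(w,q,e)$\\
$j=0$; $\;j'=N+1$; $\;q_0=\comb(w+t_0e)$. {\bf While} $j'>j+1$:\\
\qquad $i=\lfloor (j+j')/2\rfloor$; $\;q_i=\comb(w+t_ie)$;\\
\qquad {\bf if} $w\cdot q_i\le(1+12\eta)\,w\cdot q$, set $j=i$; {\bf else} set $j'=i$.\\
{\bf Return} $q_j$.\\
\hline
\end{tabular}
\caption{The algorithm for two objectives.}\label{tab:alg}
\end{table}

The routine looks for a tilt of $w$ towards $e$ whose answer is still good at $w$, while the answer for twice the tilt is not. The outcome of the test need not be monotone in $i$.

\subsection{Our Results}

\begin{theorem}\label{thm:worst}
Let $d=2$ and $0\le\delta\le\eps/16$. The Probe algorithm finds an $\eps$-CP of size at most $64\,\opt$ with $O(\log M)\cdot\opt$ calls. Consequently the best performance ratio of any algorithm, deterministic or randomized, is $\Theta(\log m+\log\log(1/\eps))$.
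\end{theorem}

The random instances of \cite{DDY} lie in a right triangle $\triangle(acb)\subseteq[2^{-m},2^m]^2$, with $a$ directly above $c$ and $b$ directly to the right of $c$. An instance consists of $a$, $b$ and random points of the triangle. These form either a homogeneous Poisson point process, or $n$ independent samples from a \emph{$\gamma$-balanced} distribution. The latter means that the density is between $1-\gamma$ and $1/(1-\gamma)$ times the uniform density, for a constant $\gamma\in[0,1)$.

\begin{theorem}\label{thm:avg}
Let $d=2$ and let $\comb$ be exact. There is a deterministic algorithm with worst-case ratio $O(\log M)$ whose expected ratio on both classes of random instances is $O(1)$. It needs no knowledge of the distribution or of the number of points.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $d\ge3$ and $s=\lfloor d/2\rfloor$. There are constants $c_d,c_d'\in(0,1)$ such that the following hold.
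\begin{enumerate}
\item[(a)] If $0\le\delta\le c_d\eps$, a deterministic algorithm finds an $\eps$-CP with $O(\opt^{\,s}\,M^{d-2})$ calls.
\item[(b)] If $0<\delta\le\eps$, there is an instance with $\opt=1$ on which every algorithm can be forced to make $\Omega\big((M/\log(2\eps/\delta))^{d-2}\big)$ calls.
\item[(c)] Let $d\ge4$ and $\eps\le1/(2s+2)$. For each integer $1\le n\le1+c_d'm/\sqrt\eps$ there is an instance with $\opt\le2sn$ on which every algorithm makes at least $n^s$ calls, even if $\comb$ is exact.
\end{enumerate}
\end{theorem}

The algorithm in (a) is economical in calls only: it does an exponential amount of computation between them. Since $\opt=O((m/\eps)^{d-1})$ always holds \cite{PY}, we obtain the following.

\begin{corollary}
For $d=3$ and $\delta=c\eps$, with any constant $0<c\le c_3$, the best performance ratio is $\Theta(m+\log(1/\eps))$. For $d\ge4$, $\eps\le1/(d+2)$ and $0\le\delta\le c_d\eps$, it lies between $\Omega\big((m/\sqrt\eps)^{\lfloor d/2\rfloor-1}\big)$ and $(m/\eps)^{O(1)}$.
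\end{corollary}

\section{Worst-Case Analysis}\label{sec:worst}

\subsection{Lower Bound}

The lower bound in Theorem~\ref{thm:worst} is due to \cite[Section 3.1.2]{DDY}. For completeness we give a short version of their argument, with exact answers. Choose $n=\Omega(M/\log M)$ so that $R=16n$ satisfies $1+\eps R^{n}\le2^m$; we may assume that $M$ is large. Put
\[
q_i=(1+i\eps/n,\;1+\eps R^{n-i}),\qquad b=(1+4\eps,\,1),\qquad \I_j=\{q_1,\dots,q_j,b\}\quad(1\le i,j\le n).
\]
The pair $\{q_j,b\}$ is an $\eps$-CP for $\I_j$. Moreover every $\eps$-CP contains $q_j$. Indeed, a combination of the other points that $\eps$-covers $q_j$ has first coordinate at most $1+3\eps$, so its coefficient on $b$ is at most $3/4$. Its second coordinate is then at least $1+4\eps R^{n-j}$, which is too large. An algorithm must therefore receive different sequences of answers on the $n$ instances.

Fix $w=(w_1,w_2)$, and let $i$ be the first minimizer of the convex sequence $w\cdot q_1,\dots,w\cdot q_n$. If $j\le i-2$, then $w\cdot q_{j+2}<w\cdot q_{j+1}$ gives $w_1<nR^{n-j-1}w_2$, whence $w\cdot b<w\cdot q_j$. So, whatever $j$ is, the oracle can answer with one of $q_i,q_{i-1},b$. A ternary decision tree with $n$ leaves has average depth at least $\log_3n=\Omega(\log M)$. Averaging over the coin tosses extends the bound to randomized algorithms.

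\subsection{Upper Bound}

We cover the weights by $O(\opt)$ cones on which $g$ is nearly linear, and show that the algorithm probes at most once in each. Call a closed convex cone $J\subseteq\R^2_+$ \emph{flat} if
\[
\ell\le g\le(1+\eta)\ell\quad\text{on }J
\]
for a linear function $\ell(w)=\mu\,w\cdot p$, with $\mu>0$ and $p\in\I$.

\begin{lemma}\label{lem:flat}
The quadrant $\R^2_+$ is a union of at most $32\,\opt$ flat cones.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, the quadrant is a union of at most $\opt$ cones, on each of which a single point $p$ is $\eps$-good. Intersect such a cone with the line $w\cdot p=1$. On the resulting segment $g$ is concave and takes values in $[1/(1+\eps),1]$. Split the segment at a maximum of $g$ into two parts on which $g$ is monotone. Since $(1+\eta)^{16}\ge1+\eps$, each part splits into at most $16$ intervals on which $g$ varies by a factor at most $1+\eta$. The cone over each interval is flat.
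\end{proof}

The next lemma is the heart of the analysis. The routine knows the extent of the flat cone only very roughly, and yet it covers the cone all the way to its boundary.

\begin{lemma}\label{lem:probe}
Let $w\in\Sigma$, $q=\comb(w)$ and $e\in\{e_1,e_2\}$. If $T\ge0$ and some flat cone contains both $w$ and $w+Te$, then $\probe(w,q,e)$ is $14\eta$-good at $w+Te$.
\end{lemma}
\begin{proof}
Say that $q_i$ is \emph{accepted} if $w\cdot q_i\le(1+12\eta)\,w\cdot q$. By \eqref{eq:lip},
\[
w\cdot q_0\le(1+\eta)\big(g(w)+t_02^m\big)\le(1+\eta)^2g(w),
\]
so $q_0$ is accepted. Hence the returned point $q_j$ is accepted, and either $j=N$, or $q_{j+1}$ was computed and not accepted. Since $(1+12\eta)(1+\eta)\le1+14\eta$, the point $q_j$ is $14\eta$-good at $w$. Put $t=t_j$. The point $q_j$ is also $\eta$-good at $w+te$, so for $T\le t$ we are done by Lemma~\ref{lem:basic}(ii).

Let $T>t$. Take $\ell$ from the definition of flatness and write $\ell(w+xe)=\alpha+\beta x$. Then $0<\alpha\le4^m\beta$. For each computed point $q_i$, the affine function
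\[
D_i(x)=(w+xe)\cdot q_i-\alpha-\beta x
\]
is nonnegative on $[0,T]$, because $\ell\le g$ there. If $t_i\le T$, then also
\begin{equation}\label{eq:D}
D_i(t_i)\le\big((1+\eta)^2-1\big)(\alpha+\beta t_i)\le3\eta(\alpha+\beta t_i).
\end{equation}

We claim that $T\le4t$ or $\alpha\le2\beta t$. If $j=N$, this follows from $t\ge4^m$. Otherwise suppose that $T>4t$. Then $t_{j+1}=2t<T/2$, and $D_{j+1}(T)\ge0$ implies $D_{j+1}(0)\le2D_{j+1}(2t)$. As $q_{j+1}$ was not accepted and $w\cdot q\ge\alpha$, \eqref{eq:D} gives
\[
12\eta\alpha<D_{j+1}(0)\le6\eta(\alpha+2\beta t).
\]
Thus $\alpha<2\beta t$, as claimed.

In either case $\alpha T/t\le4\alpha+2\beta T$. Using $D_j(0)\ge0$ and \eqref{eq:D}, we conclude that
\[
D_j(T)\le\frac Tt\,D_j(t)\le3\eta\Big(\frac{\alpha T}{t}+\beta T\Big)\le12\eta(\alpha+\beta T).
\]
So $(w+Te)\cdot q_j\le(1+12\eta)\,\ell(w+Te)\le(1+12\eta)\,g(w+Te)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:worst}}]
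Call an iteration \emph{active} if it invokes $\probe$. Suppose that an iteration is active at $w$, and let $J$ be a cone of Lemma~\ref{lem:flat} containing $w$. Every weight in $J$ is a positive multiple of a vector $w+Te_1$ or $w+Te_2$ in $J$, or a limit of such multiples. By Lemma~\ref{lem:probe}, from then on $U_S\le(1+14\eta)g$ throughout $J$. Hence no later iteration is active in $J$. The number $F$ of active iterations is therefore at most $32\,\opt$, and $|S|\le2F$.

Adding a point to $S$ creates at most two corners, since the new linear function lies below the concave function $U_S$ on an interval. So there are at most $2+4F$ iterations. The total number of calls is at most
\[
2+4F+2F\big(1+\lceil\log(N+1)\rceil\big)=O(\log M)\cdot\opt .
\]

Every marked weight $w$ satisfies $U_S(w)\le(1+14\eta)(1+\eta)g(w)\le(1+\eps)g(w)$. At termination all corners are marked. Between consecutive corners $U_S$ is affine and $g$ is concave, so the inequality holds on all of $\Sigma$. By Lemma~\ref{lem:basic}, $S$ is an $\eps$-CP.
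\end{proof}

\section{Average Case Analysis}\label{sec:avg}

\noindent{\bf Overview of the Proof.}
On a random instance the relevant slopes form an interval on the logarithmic scale. Within it, both the number of vertices of the curve and $\opt$ grow linearly with the length. One call locates the ends of the interval up to an error with exponential tails. We can then afford to compute the curve exactly between them.

\subsection{The Algorithm}

The calls $\comb(e_1)$ and $\comb(e_2)$ reveal $a=c+(0,D_y)$ and $b=c+(D_x,0)$. Write points as $p=c+(D_xu,D_yv)$, so that the triangle becomes $\{u,v\ge0,\ u+v\le1\}$. With $A=c_1/D_x$ and $B=c_2/D_y$, the weight $w_t=(2^t/D_x,\,2^{-t}/D_y)$ satisfies
\[
w_t\cdot p=A2^t+B2^{-t}+\phi_t(p),\qquad\text{where }\phi_t(p)=2^tu+2^{-t}v .
\]
Let $\xi(t)=\min_{p\in\I}\phi_t(p)$. Because of $a$ and $b$, we have $\xi(t)\le2^{-|t|}$. For $r>0$ define
\[
t_+(r)=\log\min\Big\{\frac r{\eps A},\frac1r\Big\},\qquad t_-(r)=-\log\min\Big\{\frac r{\eps B},\frac1r\Big\}.
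\]
The algorithm continues as follows.
\begin{enumerate}
\item Call $\comb(w_0)$ and put $r=\xi(0)$.
\item Call $\comb(w_t)$ for $t=\lceil t_+(r)\rceil,\lceil t_+(r)\rceil+1,\dots$ until the answer has $u\le\eps A$. Let $T_+$ be the last value of $t$.
\item Call $\comb(w_t)$ for $t=\lfloor t_-(r)\rfloor,\lfloor t_-(r)\rfloor-1,\dots$ until the answer has $v\le\eps B$. Let $T_-$ be the last value of $t$.
\item If $T_-<T_+$, compute the lower envelope between these two answers exactly, by the Chord algorithm with error $0$. Output all points found.
\end{enumerate}
On an arbitrary instance it may happen that $D_x$, $D_y$ or $r$ is zero. Then one of the points found dominates $\I$, and we output it.

The answer at $T_+$ is $\eps$-good at $w_{T_+}$ and at $e_1$, hence at all weights between them. The same holds for $T_-$ and $e_2$. So whenever the algorithm stops, its output is an $\eps$-CP. Each call in Step~4 either finds a new point or confirms an edge \cite{ES}. That step therefore makes $O(V)$ calls, where $V$ is the number of points that minimize $\phi_t$ for some real $t\in[T_-,T_+]$.

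\subsection{The Expected Ratio}

Conditioned on its size, a Poisson process is a uniform sample. It thus suffices to bound the expected ratio for $n$ independent $\gamma$-balanced points, uniformly in $n$. For $n=0$ the algorithm makes $O(1)$ calls, so let $n\ge1$. Constants may depend on $\gamma$, and $\|\cdot\|_k$ is the $L^k$ norm of a random variable. Put
\[
\sigma=n^{-1/2},\qquad t_\pm=t_\pm(\sigma),\qquad\Lambda=\max\{0,\,t_+-t_-\},\qquad X_t=\big|\log(\xi(t)/\sigma)\big| .
\]

The set $\{\phi_t\le x\}$ occupies at most a fraction $x^2$ of the triangle, and exactly that fraction when $x\le2^{-|t|}$. Hence, for all $t$ and all $x>0$,
\begin{equation}\label{eq:tails}
\Pr[\xi(t)>x\sigma]\le e^{-(1-\gamma)x^2},\qquad
\Pr[\text{some sample has }\phi_t\le x\sigma]\le\frac{x^2}{1-\gamma}.
\end{equation}
If $|t|\le\log(1/\sigma)$, then $\phi_t(a),\phi_t(b)\ge\sigma$, and so $\Pr[X_t>j]=O(4^{-j})$. This applies to $t=0$ and to every $t\in[t_-,t_+]$.

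\begin{lemma}\label{lem:cost}
The number $Q$ of calls satisfies $\|Q\|_2=O(1+\Lambda)$.
\end{lemma}
\begin{proof}
Call an integer $t>t_+$ \emph{late} if some minimizer of $\phi_t$ has $u>\eps A$, and call $t-t_+$ its \emph{delay}. Suppose that $t$ is late. If $t_+=\log(\sigma/(\eps A))$, then $\xi(t)>2^{t-t_+}\sigma$. If instead $t_+=\log(1/\sigma)\ge0$, then the minimizer is neither $a$ nor $b$, so some sample has $\phi_t\le2^{-t}=2^{t_+-t}\sigma$. By \eqref{eq:tails}, $t$ is late with probability $O(4^{-(t-t_+)})$ in both cases.

Define lateness symmetrically for $t<t_-$. Let $Z$ be $1+X_0$ plus the largest delay on either side (zero if there is none). Then $\Pr[Z\ge j]=O(2^{-j})$. Since $|t_\pm(r)-t_\pm|\le X_0$, Steps 2 and 3 make $O(Z)$ calls, and $T_+\le t_++Z$ and $T_-\ge t_--Z$.

Let $N_t$ be the number of points of $\I$ with $\phi_t\le4\xi(t)$. A minimizer of $\phi_{t'}$ is counted by $N_{\lfloor t'\rfloor}$, so
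\[
V\le\sum_{t\in\mathbb Z}N_t\cdot\one[\,t_--Z\le t\le t_++Z\,].
\]

We claim that $\|N_t\|_4=O(1)$. Let $\Phi$ be the distribution function of $\phi_t$ at one sample. Scaling about $c$ shows that $\Phi(4x)\le K\Phi(x)$, where $K=16/(1-\gamma)^2$. The values $Y_i$ of $\Phi\circ\phi_t$ at the samples are independent and uniform on $[0,1]$. Every sample counted by $N_t$ has $Y_i\le KY$, where $Y=\min_iY_i$. Given $Y$, the number of such samples other than the minimizer is binomial with mean at most $KnY$. Since $\Pr[nY>x]\le e^{-x}$, the claim follows.

By the inequalities of Minkowski and Cauchy--Schwarz,
\[
\|V\|_2\le\sum_{t\in\mathbb Z}\|N_t\|_4\,\Pr[\,t_--Z\le t\le t_++Z\,]^{1/4}=O(1+\Lambda).
\]
As $Q=O(Z+V)$, the lemma is proved.
\end{proof}

\begin{lemma}\label{lem:optavg}
$\|1/\opt\|_2=O(1/(1+\Lambda))$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda\ge2$. Let $P$ be the set of integers in $[t_-,t_+]$. By Lemma~\ref{lem:basic}, $P$ splits into at most $\opt$ runs of consecutive integers, such that within each run a single point is $\eps$-good at every $w_t$. Consider a run $\{i,\dots,j\}$ with point $p$, and let $X$ be the largest $X_t$ on the run. For $t$ in the run we have $\eps(A2^t+B2^{-t})\le2\sigma$, and therefore
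\[
\phi_t(p)\le2\sigma+2\xi(t)\le4\sigma2^X .
\]
At $h=\lfloor(i+j)/2\rfloor$ this gives
\[
\sigma2^{-X}\le\phi_h(p)\le2^{h-j}\phi_j(p)+2^{i-h}\phi_i(p)\le12\,\sigma\,2^{X-(j-i)/2}.
\]
So the run has at most $4X+9$ elements. Summing over the runs and applying Cauchy--Schwarz,
\[
|P|^2\le\opt\cdot\sum_{t\in P}(4X_t+9)^2 .
\]
Each summand has bounded $L^2$ norm, so $\|1/\opt\|_2=O(1/|P|)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:avg}}]
The two lemmas give $\mathbb E[Q/\opt]\le\|Q\|_2\,\|1/\opt\|_2=O(1)$. To obtain the worst-case guarantee as well, alternate the calls of this algorithm with those of the Probe algorithm, and stop when either finishes.
\end{proof}

\section{Three or More Objectives}\label{sec:high}

\subsection{Lower Bounds}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:high}(b)}]
Let $R=7d\eps/\delta$, and let $n\ge0$ be the largest integer with $1+\eps R^n\le2^m$. Then $n+1\ge(M-1)/\log R$. The instance consists of $p^*=(1+\eps)\one$, its copy $p'=(1+\delta)p^*$, and the points
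\[
r_{\mathbf i}=(1+\eps R^{i_1},\dots,1+\eps R^{i_{d-1}},\,1),
\]
where $\mathbf i$ ranges over the nonnegative integer vectors with sum $n$. There are $\Omega((n+1)^{d-2})$ of these. The point $p^*$ alone is an $\eps$-CP. Thanks to $p'$, the oracle never has to return $p^*$. It suffices to show that an $\eps$-CP without $p^*$ contains every $r_{\mathbf i}$.

Suppose that a convex combination of $p'$ and the points $r_{\mathbf j}$ with $\mathbf j\ne\mathbf i$ $\eps$-covers $r_{\mathbf i}$. Let $\mu$ be the total coefficient of the $r_{\mathbf j}$. The last coordinate gives $(1-\mu)(\eps+\delta)\le\eps$, so $\mu\ge\delta/(2\eps)$. Each $\mathbf j$ exceeds $\mathbf i$ in some coordinate. Hence for some $h$ the points with $j_h>i_h$ have total coefficient at least $\mu/d$. Coordinate $h$ of the combination is then at least
\[
1+(\mu/d)\,\eps R^{i_h+1}>1+3\eps R^{i_h}\ge(1+\eps)(1+\eps R^{i_h}),
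\]
a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:high}(c)}]
We build a set with few points and many facets, each of which might conceal a further point. Put
\[
\beta=1-(s+1)\eps,\qquad h=2\sqrt{s(s+1)\eps},\qquad \psi_j(t)=e^te_{2j-1}+e^{-t}e_{2j}\quad(1\le j\le s),
\]
and let $1\le n\le1+m/(8h)$. The instance is
\[
\I_0=\{2^{-m}\one+\psi_j(ih):\ 1\le j\le s,\ 0\le i\le2n-2\},
\]
so $\opt\le2sn$. Let $g_0=U_{\I_0}$. For $\mathbf i\in\{0,\dots,n-1\}^s$ define
\[
r_{\mathbf i}=2^{-m}\one+\frac\beta s\sum_j\psi_j(2i_jh).
\]
All coordinates of all these points lie in $[2^{-m},\,2^{-m}+e^{m/4}]\subseteq[2^{-m},2^m]$.

First, no subset of $\I_0$ is an $\eps$-CP for $\I_0\cup\{r_{\mathbf i}\}$. To see this, take $w=\sum_j\psi_j(-2i_jh)$, for which $w\cdot\psi_j(t)=2\cosh(t-2i_jh)$. With $x=2^{-m}|w|<2s$, we have $g_0(w)=x+2$, whereas
\[
(1+\eps)\,w\cdot r_{\mathbf i}=(1+\eps)(x+2\beta)<x+2\beta+(2s+2)\eps=x+2 .
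\]

Second, for each weight $w$ at most one $\mathbf i$ has $w\cdot r_{\mathbf i}<g_0(w)$. Indeed, for $\mathbf i\ne\mathbf i'$,
\[
\frac{r_{\mathbf i}+r_{\mathbf i'}}2=2^{-m}\one+\frac\beta s\sum_j\cosh\big((i_j-i_j')h\big)\,\psi_j\big((i_j+i_j')h\big).
\]
The coefficients sum to at least $\beta(1+h^2/(2s))=(1-(s+1)\eps)(1+2(s+1)\eps)\ge1$. So this midpoint is dominated by a convex combination of $\I_0$, and its value under $w$ is at least $g_0(w)$.

If a run on $\I_0$ makes fewer than $n^s$ calls, all its answers are therefore valid exact answers for some $\I_0\cup\{r_{\mathbf i}\}$. Its output is wrong for that instance.
\end{proof}

\subsection{Upper Bound}

The algorithm for Theorem~\ref{thm:high}(a) has two phases. The first determines $g$ up to a factor $1+O(\eps)$. The second uses this knowledge to bring the factor down to $1+\eps$.

Put $k=\opt$ and $\kappa=1+\eps$. We use the following standard consequence of the Upper Bound Theorem (see \cite{Cl,Ma}): the boundary of a $d$-polytope with $n$ facets has a triangulation with $O(n^{\lfloor d/2\rfloor})$ simplices. For a finite set $H$ of positive vectors, apply this to $\{(w,t):w\in\Sigma,\ 0\le t\le U_H(w)\}$. We obtain a triangulation of $\Sigma$ into $O(|H|^s)$ simplices, on each of which $U_H$ is affine. We call it the triangulation of $H$.

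Let $G$ be the grid of points with coordinates of the form $2^{-m}\kappa^j$, where $0\le j\le\lceil2m/\log\kappa\rceil$. Then $\log|G|=O(M)$. A \emph{hypothesis} is a nonempty subset of $G$. Rounding an optimal $\eps$-CP up to the grid gives a hypothesis $H^*$ with
\begin{equation}\label{eq:Hstar}
|H^*|\le k,\qquad g\le U_{H^*}\le\kappa^2g .
\end{equation}

\subsubsection{Approximation up to a Constant Multiple of $\eps$}

Suppose that the calls so far were made at $w_1,w_2,\dots$ and returned $q_1,q_2,\dots$. Define
\[
U(w)=\min_iw\cdot q_i,\qquad
L(w)=\min\big\{w\cdot p:\ p\in[2^{-m},2^m]^d,\ w_i\cdot p\ge w_i\cdot q_i/\kappa\text{ for all }i\big\}.
\]
Then $L\le g\le U$. Both functions are homogeneous and concave, hence superadditive, and both satisfy \eqref{eq:lip}. With further calls $U$ decreases and $L$ increases. A set of weights is \emph{certified} if $U\le\kappa^8L$ on it. The algorithm can check this property without calls, and it persists.

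To \emph{test} a segment $[u,u']\subseteq\Sigma$, we make three calls. We get $q=\comb(u)$ and $q'=\comb(u')$, put $\bar u=u/(u\cdot q)$ and $\bar u'=u'/(u'\cdot q')$, and get $r=\comb(\bar u+\bar u')$.

\begin{claim}\label{cl:test}
If $U_{H^*}$ is affine on a segment, then the segment is certified after it is tested.
\end{claim}
\begin{proof}
At $\bar u$ and $\bar u'$ we have $\kappa^{-1}\le L\le g\le1$. By \eqref{eq:Hstar}, $g(\bar u+\bar u')\le U_{H^*}(\bar u)+U_{H^*}(\bar u')\le2\kappa^2$, so $(\bar u+\bar u')\cdot r\le2\kappa^3$. Thus
\[
\bar u\cdot r\le2\kappa^3-\kappa^{-1}\le\kappa^7\le\kappa^8L(\bar u),
\]
and likewise for $\bar u'$. Concavity of $L$ gives $w\cdot r\le\kappa^8L(w)$ on the whole segment.
\end{proof}

We would like to test segments that reach just as far as $U_{H^*}$ stays affine. As $H^*$ is unknown, we let the hypotheses vote. Fix the direction $e=e_1-e_2$, and give each hypothesis $H$ the initial \emph{mass} $|G|^{-|H|}$. The total mass is less than $3$. After one arbitrary call, we repeat the following round.
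\begin{enumerate}
\item Choose $w\in\Sigma$ maximizing $U(w)/L(w)$. If this ratio is at most $\kappa^{54}$, end the phase.
\item For each hypothesis $H$ and each sign, let $t_H^\pm$ be the largest $t\ge0$ such that the segment $[w,w\pm te]$ lies in $\Sigma$ and $U_H$ is affine on it. Let $t^\pm$ be the least $t$ such that the hypotheses with $t_H^\pm\le t$ carry at least $2/3$ of the mass.
\item Test $[w,w+t^+e]$ and $[w,w-t^-e]$.
\item If the first segment is not certified, delete all $H$ with $t_H^+\ge t^+$. Otherwise, if the second is not certified, delete all $H$ with $t_H^-\ge t^-$. If both are certified, halve the mass of every $H$ with $t_H^+\le t^+$ and $t_H^-\le t^-$.
\end{enumerate}
In each case of Step~4 the hypotheses affected carry at least $1/3$ of the mass. So each round multiplies the total mass by at most $5/6$. By Claim~\ref{cl:test}, $H^*$ is never deleted. It remains to bound how often its mass is halved.

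\begin{lemma}\label{lem:halve}
Let $\Delta$ be a simplex of the triangulation of $H^*$. There are $O(M^{d-2})$ rounds in which $w\in\Delta$ and the mass of $H^*$ is halved.
\end{lemma}
\begin{proof}
On the cone over $\Delta$, the function $\ell=\kappa^{-2}U_{H^*}$ is linear and $\ell\le g\le\kappa^2\ell$. Scale the vertices of $\Delta$ to vectors $v_1,\dots,v_d$ with $\ell(v_i)=1$, and write the vectors of the cone as $x=\sum_ia_i(x)v_i$. Let $\tau=\eps16^{-m}/d$ and $n=\lceil\log(1/\tau)\rceil=O(M)$. The \emph{type} of $x$ records which of the inequalities
\[
a_i(x)>2^{-j}\ell(x)\qquad(1\le i\le d,\ 0\le j\le n)
\]
hold. A \emph{fiber} is a nonempty intersection of $\Delta$ with a line parallel to $e$. Its type is the ordered pair of the types of its endpoints.

\emph{Fibers have $O(M^{d-2})$ types.} The lines parallel to $e$ in the hyperplane of $\Sigma$ are parametrized by $\R^{d-2}$. Each endpoint of a fiber lies on a facet of $\Delta$ that is not parallel to $e$. Once the two facets are fixed, both endpoints are affine functions of the parameter. The type is then determined by $O(n)$ affine inequalities in $d-2$ variables, which have $O(n^{d-2})$ sign patterns.

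\emph{Each type occurs at most once.} After a round as in the statement, the fiber through $w$ is certified, because $U_{H^*}$ is affine on it. Suppose that a later round chooses a weight $w$ on a fiber of the same type as a certified one. Let $\rho=U(w)/L(w)$, so that $U\le\rho L$ everywhere. We show that $\rho\le\kappa^{54}$, which means that the phase ends instead.

Scale $w$ and the four endpoints so that $\ell=1$. Then $w$ is a convex combination of the endpoints of its fiber. Let $w'$ be the same combination of the endpoints of the certified fiber. Equality of types gives
\[
a_i(w')\le2a_i(w)+\tau,\qquad a_i(w)\le2a_i(w')+\tau\qquad(1\le i\le d).
\]
Put $y=\tau\sum_iv_i$. The vectors $z=2w+y-w'$ and $z'=2w'+y-w$ then lie in the cone and have $\ell\ge1$. Hence $U(z')\ge1$ and $L(z)\ge1/\rho$.

By \eqref{eq:lip}, $|v_i|\le2^{m+1}$, and so $2^m|y|\le2\eps4^{-m}$. Also, a vector $x$ of the cone with $\ell(x)=1$ has $|x|\ge2^{-m}$, and so $U(x)\ge L(x)\ge4^{-m}$. It follows that $L(2w+y)\le2\kappa L(w)$ and $U(2w'+y)\le2\kappa U(w')$.

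Since $w'$ is certified, $L(w')\ge\kappa^{-8}$ and $U(w')\le\kappa^{10}$. Superadditivity now yields
\[
2\kappa L(w)\ge L(w')+L(z)\ge\kappa^{-8}+1/\rho,\qquad
U(w)\le2\kappa U(w')-U(z')\le2\kappa^{11}-1\le\kappa^{22}.
\]
Multiplying the first inequality by $\rho$ gives $\rho\kappa^{-8}+1\le2\kappa U(w)\le2\kappa^{23}$. Thus $\rho\le\kappa^8(2\kappa^{23}-1)\le\kappa^{54}$.
\end{proof}

So the mass of $H^*$ is halved $B=O(k^sM^{d-2})$ times in all. After $r$ rounds we have $2^{-B}|G|^{-k}\le3\,(5/6)^r$. Since $d\ge3$, the first phase ends after $O(B+kM)=O(k^sM^{d-2})$ calls.

\subsubsection{Approximation up to $\eps$}

We now have $g\le U\le\kappa^{54}g$. Without making calls, find a smallest hypothesis $H$ with $\kappa^{-54}U\le U_H\le\kappa^2U$. By \eqref{eq:Hstar}, $H^*$ qualifies, so $|H|\le k$. On the cone over each of the $O(k^s)$ simplices of the triangulation of $H$, the \emph{known} linear function $\ell=\kappa^{-56}U_H$ satisfies $\ell\le g\le\kappa^{110}\ell$. The following lemma, with Lemma~\ref{lem:basic}, completes the proof of Theorem~\ref{thm:high}(a).

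\begin{lemma}
Suppose that we are given a simplicial cone of weights and a linear function $\ell$ with $\ell\le g\le\kappa^{110}\ell$ on it. If $\delta\le c_d\eps$, then $O(M^{d-2})$ calls suffice to find a set that contains an $\eps$-good point for each weight of the cone.
\end{lemma}
\begin{proof}
Scale the generators $v_i$ so that $\ell(v_i)=1$. There are $d$ choices for the largest coefficient of a weight. By symmetry it is enough to treat the weights
\[
w(z)=v_d+\sum_{i<d}z_iv_i,\qquad z\in[0,1]^{d-1}.
\]
The function $f(z)=g(w(z))-\ell(w(z))$ is concave and nonnegative on the entire orthant $\R^{d-1}_+$. It is therefore nondecreasing in each variable, and $f((1+\theta)z)\le(1+\theta)f(z)$ for $\theta\ge0$. On the unit cube we have $f\le C\eps$ and $1\le g(w(z))\le C$, for a constant $C=C(d)$. By \eqref{eq:lip}, $|v_i|\le2^mC$, and so $f(z+\tau\one)\le f(z)+d\tau4^mC$ for $\tau\ge0$. Take $c_d=1/(10C)$. A call at $w(z)$ then gives an estimate of $f(z)$ that lies in $[f(z),f(z)+\eps/10]$.

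Let $\theta=1/(20C)$ and $\tau=\eps4^{-m}/(20dC)$. Choose a power of two $n=O(M)$ with $(1+\theta)^{1-n}\le\tau$. Subdivide each axis at $0$ and at the points $(1+\theta)^{j-n}$, $1\le j\le n$. For a box, let $z^-$ and $z^+$ be its least and greatest vertices, and call $f(z^+)-f(z^-)$ its \emph{rise}. A single grid cell has $z^+\le(1+\theta)z^-+\tau\one$, so its rise is at most $\eps/10$.

Starting from the cube, process each box as follows. Call $\comb$ at $w(z^-)$ and $w(z^+)$. If the estimated rise exceeds $\eps/5$, split the box into $2^{d-1}$ boxes by halving each range of grid indices, and recurse. Otherwise call $\comb$ at the center of the box. A box that is split has rise greater than $\eps/10$, so it is not a single cell.

A box that is not split has rise at most $3\eps/10$. Let $r$ be the answer at its center. The affine function
\[
D(z)=w(z)\cdot r-\ell(w(z))-f(z^-)
\]
is nonnegative on the box and at most $4\eps/10$ at the center. By central symmetry, it is at most $\eps$ on the whole box. Thus $w(z)\cdot r-g(w(z))\le D(z)\le\eps\,g(w(z))$, and $r$ is $\eps$-good throughout the box.

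Finally we count the boxes. At depth $i$ of the recursion, the $2^{i(d-1)}$ possible boxes form at most $(d-1)2^{i(d-2)}$ diagonal chains, in which the greatest vertex of each box is the least vertex of the next. The rises along a chain sum to at most $C\eps$, so at most $10C$ of its boxes are split. Summing over $i\le\log n$ and using $d\ge3$, we find that $O(n^{d-2})$ boxes are processed.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

For two objectives the best performance ratio is now known up to a constant factor. It is $\Theta(\log m+\log\log(1/\eps))$ in the worst case and $\Theta(1)$ in the average case model of \cite{DDY}. For three objectives it is $\Theta(m+\log(1/\eps))$ when the accuracy of $\comb$ is a small constant multiple of $\eps$.

Three questions remain. For three objectives and an \emph{exact} routine, we only place the ratio between $\Omega(\log M)$ and $O(M)$, since Theorem~\ref{thm:high}(b) relies on inexact answers. For $d\ge4$, the exponent $\lfloor d/2\rfloor$ of $\opt$ in Theorem~\ref{thm:high}(a) is optimal, but we have not determined the exact exponents of $m$ and $1/\eps$ in the ratio. Lastly, we do not know whether the bound of Theorem~\ref{thm:high}(a) can be attained with polynomial computation between calls.

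\end{document}
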